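\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sub}[1]{[\![#1]\!]}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}

\begin{document}

\title{Casimir--Polder force near magneto-dielectric surfaces to second order in curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Casimir--Polder potential of an anisotropic particle near a curved surface is known to second order in curvature for perfect conductors, but only to first order for real materials. We derive the complete second order, including the Gaussian curvature and curvature gradient terms, for arbitrary permittivity and permeability, at any temperature and with full retardation. Each coefficient is a single integral of an explicit function. We prove that the remainder is of relative order $(d/R)^3\ln(R/d)$, uniformly in frequency, and that the logarithm cannot be removed. A curvature gradient tilts an elongated particle away from the surface normal, in a direction that reverses at permittivity $\epsilon=5$ in the absence of retardation. The perfect conductor limit corrects one published coefficient, and with it the potential of a gold spheroid.
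\end{abstract}

\maketitle

\section{Introduction}

A neutral particle near a surface feels a force from the quantum and thermal fluctuations of the electromagnetic field~\cite{polder}. If the particle is anisotropic it also feels a torque. Both depend on the shape and the material of the surface, and neither can be obtained by adding up pairwise contributions. Exact solutions exist for a few symmetric shapes, and perturbation theory covers corrugations of small amplitude~\cite{messina}. When the separation $d$ is small compared to the radii of curvature $R_j$, the natural tool is an expansion in derivatives of the surface profile, first developed for the force between two surfaces~\cite{fosco,BEJK12}.

Bimonte, Emig and Kardar applied this expansion to atoms~\cite{BEK14} and to nanoparticles with electric and magnetic polarizabilities~\cite{BEK15}. They computed all terms up to $(d/R_j)^2$ for a perfectly conducting surface. For dielectrics, the term linear in $d/R_j$ was found in the static limit in Ref.~\cite{BEJK16}. More recently, Bimonte and Emig~\cite{BE25} used a multiple scattering expansion to derive the linear term for general magneto-dielectric media at all frequencies. To our knowledge, the second order has not been obtained for a general surface made of a real material, and the error of the expansion has only been estimated by comparison with special geometries.

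Some effects first appear at second order. A gradient of curvature tilts the particle away from the principal axes of the surface. On a minimal surface, the linear term vanishes for an isotropic particle, and the Gaussian curvature gives the leading correction.

Here we compute the full second order for an arbitrary homogeneous, isotropic material, and we prove a sharp bound on the remainder. The bound shows that the coefficients are independent of the shape. They can therefore be read off from a cylinder, a sphere and one first order deformation of a plane. Fixing local coefficients by such special cases is a classic device in the study of vacuum stresses near curved boundaries~\cite{DC79}.

The paper is organized as follows. Section~\ref{sec:exp} states the expansion, derives its coefficients, and compares them with known limits. Section~\ref{sec:orient} applies it to the orientation of particles near dielectrics and conductors. Section~\ref{sec:concl} concludes. The remainder bound is proved in the Appendix.

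\section{Derivative expansion of the Casimir--Polder potential}
\label{sec:exp}

Let $P$ be the point of the surface $S$ nearest to the particle. We put the origin at $P$, the particle at $(0,0,d)$, and the $x$ and $y$ axes along the principal directions. Near $P$ the body occupies $z<-f({\bf x})$, where ${\bf x}=(x,y)$ and $f=x^2/(2R_1)+y^2/(2R_2)+\cdots$. Thus $R_j>0$ if the surface curves away from the particle. Latin indices refer to $x,y$, and we write
\be
\delta_j=d/R_j\,,\qquad {\cal H}=1/R_1+1/R_2\,.
\ee
In the dipole approximation, and in Gaussian units,
\be
U=-k_BT\sideset{}{'}\sum_{n=0}^\infty\left(\alpha^E_{\mu\nu}G^E_{\mu\nu}+\alpha^M_{\mu\nu}G^M_{\mu\nu}\right).
\label{U}
\ee
Here $G^E_{\mu\nu}$ is the scattered electric field at the position of a unit electric dipole, and $G^M_{\mu\nu}$ is its magnetic analog. All quantities are evaluated at the imaginary frequency $ic\kappa_n$, with $\kappa_n=2\pi nk_BT/(\hbar c)$. The $n=0$ term has weight $1/2$ and is understood as the limit $\kappa\to0$.

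We compute $G\equiv G^E$ for a body with permittivity $\epsilon$ and permeability $\mu$ in vacuum. By duality, $G^M$ follows on exchanging $\epsilon$ and $\mu$. A surrounding medium is included by measuring $\epsilon,\mu$ relative to its values $\epsilon_0,\mu_0$, replacing $\kappa$ by $\kappa\sqrt{\epsilon_0\mu_0}$, and dividing $G^E$ by $\epsilon_0$ and $G^M$ by $\mu_0$.

Our main result is the expansion
\begin{align}
d^3G_{xx}&=g_x^{(0)}+g_x^{(1)}\delta_1+g_y^{(1)}\delta_2+g_x^{(2)}\delta_1^2+g_y^{(2)}\delta_2^2\nonumber\\
&\quad+\left(g_X^{(2)}-g_x^{(2)}-g_y^{(2)}\right)\delta_1\delta_2+{\cal R}_{xx}\,,\nonumber\\
d^3G_{zz}&=g_z^{(0)}+g_z^{(1)}(\delta_1+\delta_2)+g_z^{(2)}(\delta_1-\delta_2)^2\nonumber\\
&\quad+g_Z^{(2)}\delta_1\delta_2+{\cal R}_{zz}\,,\nonumber\\
d^3G_{zi}&=\tau\,d^2\partial_i{\cal H}+{\cal R}_{zi}\,,\qquad d^3G_{xy}={\cal R}_{xy}\,,
\label{main}
\end{align}
with $G_{yy}$ obtained from $G_{xx}$ by exchanging $\delta_1$ and $\delta_2$. The coefficients depend only on $\xi=\kappa d$, $\epsilon$ and $\mu$, and are given in Eqs.~(\ref{g})--(\ref{tau}) below.

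The remainder is controlled as follows. Suppose that within a distance $L$ of $P$ the body coincides with $z<-f({\bf x})$, where $f$ is a $C^4$ function on the plane with $|\partial^jf|\le L^{1-j}$ for $1\le j\le4$. Suppose also that $\epsilon,\mu\ge m_*>0$. Then, for small $d/L$ and all $\kappa$,
\be
|{\cal R}_{\mu\nu}|\le C\left(\frac dL\right)^3\ln\left(\frac Ld\right)e^{-\xi/4}\,.
\label{bound}
\ee
If the body is the whole region $z<-f$, the constant $C$ depends only on $m_*$, so that metals are included. If the shape beyond $L$ is arbitrary, $C$ depends also on an upper bound for $\epsilon$ and $\mu$. Because of the factor $e^{-\xi/4}$, the bound can be summed in Eq.~(\ref{U}) at any temperature, including $T=0$.

The Appendix proves Eq.~(\ref{bound}) for an expansion whose first order is linear in $\partial^2f(0)$, and whose second order is the sum of a term quadratic in $\partial^2f(0)$ and a term linear in $\partial^3f(0)$. Rotations and reflections of the $(x,y)$ plane then force the form~(\ref{main}). The terms built from $\partial^2 f$ are diagonal in the principal frame. The term in $\partial^3f$ can enter only $G_{zi}$, through the vector $\partial_i\nabla^2f=\partial_i{\cal H}$. It remains to find $g_x,g_y,g_z$ from a cylinder, $g_X,g_Z$ from a sphere, and $\tau$ from a cubic profile.

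To state the coefficients, let $k$ be the in-plane wave number and define
\begin{gather}
q=\sqrt{k^2+\kappa^2}\,,\qquad q_1=\sqrt{k^2+\epsilon\mu\kappa^2}\,,\nonumber\\
t=qd\,,\qquad s=k^2/q^2\,,\qquad\gamma=q/q_1\,,\nonumber\\
a=\frac1{1+\epsilon\gamma}\,,\qquad b=\frac{\mu\gamma}{1+\mu\gamma}\,.
\end{gather}
A bar denotes the complement, as in $\bar s=1-s$. The Fresnel coefficients are $r_E=1-2a$ and $r_M=2b-1$. The material enters through $a$, $b$ and
\be
e_j=a+\bar a(-\gamma)^j\,,\qquad m_j=b+\bar b(-\gamma)^j\,.
\ee
Since $\bar s\,\bar ab=(1-\gamma^2s)\,a\bar b$, these obey
\be
\bar s\,b\,e_j=a\,(m_j-s\,m_{j+2})\,.
\label{ident}
\ee
We set $\Omega=e_1(m_1-sm_3)$. The symbol $\sub F$ denotes $F$ minus its value at $\epsilon=\mu=1$, where $a=b=1/2$ and $e_j=m_j=1$ for even $j$. For $A=x,y,z,X,Z$ we find
\be
g_A^{(p)}=\int_\xi^\infty dt\;t^{2-p}e^{-2t}\,I_A^{(p)}\,,
\label{g}
\ee
except that $g_X^{(2)}$ contains the additional term
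\be
-\frac{\xi e^{-2\xi}}3\,\frac{\sqrt\epsilon-\sqrt\mu}{\sqrt\epsilon+\sqrt\mu}\,.
\label{extra}
\ee
The planar integrands are $I^{(0)}_x=(r_E-\bar sr_M)/2$ and $I_z^{(0)}=sr_E$. At first order,
\begin{widetext}
\begin{align}
8I_x^{(1)}&=r_E[3st^2-(5s+4)t]-\bar sr_M[st^2+(s-4)t]+a(3se_3-2e_1)-\bar sb(sm_3+2m_1+4e_1)\,,\nonumber\\
8I_y^{(1)}&=r_E[st^2+(s-4)t]-\bar sr_M[3st^2+(3s-4)t]+a(se_3+2e_1)-\bar sb(3sm_3-2m_1-4e_1)\,,\nonumber\\
2I_z^{(1)}&=sr_E[st^2+(s-4)t+s]+s^2ae_3\,.
\label{first}
\end{align}
At second order,
\be
I_A^{(2)}=r_E{\cal P}_A-\bar sr_M{\cal Q}_A+C_A+D_A\,.
\label{second}
\ee
The polynomials ${\cal P}_A$ and ${\cal Q}_A$ are listed in Table~\ref{tab:poly} and describe propagation in the curved geometry. The terms $C_A$ couple this propagation to the first order change in reflection:
\begin{align}
16C_x&=4ae_1[(1+s)t-st^2]+sae_3[5st^2-(7s+6)t]+\bar sb\left\{4m_1t-sm_3[st^2+(s-2)t]-4e_1[st^2-(s+2)t]\right\},\nonumber\\
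16C_y&=-4ae_1t+sae_3[st^2+(s-2)t]+\bar sb\left\{4m_1[st^2+(s-1)t]-sm_3[5st^2+(5s-6)t]+4e_1[st^2+(s-2)t]\right\},\nonumber\\
8C_z&=2sae_1[2(1+t)-s(t^2+t+1)]+s^2ae_3[3s(t^2+t+1)-10t-2]+4s\bar sbe_1(1+t)\,,\nonumber\\
2C_X&=sae_3[st^2-(s+2)t]-s\bar sbm_3[st^2+(s-2)t]\,,\qquad C_Z=s^2ae_3[st^2+(s-4)t+s]\,.
\label{C}
\end{align}
The terms $D_A$ come from the second order change in reflection:
\be
D_x={\cal E}_1-\bar s({\cal M}_2+{\cal N}),\quad D_y={\cal E}_2-\bar s({\cal M}_1-{\cal N}),\quad D_z=s({\cal E}_1+{\cal E}_2),\quad D_X=\tfrac12({\cal E}_3-\bar s{\cal M}_3),\quad D_Z=s{\cal E}_3\,,
\label{D}
\ee
where
\begin{align}
64{\cal E}_1&=\sub{a(16e_2-48se_4+35s^2e_6)}-2a(4e_1^2-8se_1e_3+5s^2e_3^2+4\Omega)\,,\nonumber\\
64{\cal E}_2&=\sub{a(7s^2e_6-8se_4)}-2a(4e_1^2+s^2e_3^2+4\Omega)\,,\nonumber\\
64{\cal M}_1&=\sub{b(25s^2m_6-24sm_4)}+2b(4m_1^2-8sm_1m_3+5s^2m_3^2+4\Omega)\,,\nonumber\\
64{\cal M}_2&=\sub{b(5s^2m_6-16m_2)}+2b(4m_1^2+s^2m_3^2+4\Omega)\,,\nonumber\\
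8{\cal N}&=\sub{b(3se_4-2e_2)}-sbe_1(e_3-m_3)\,,\nonumber\\
4{\cal E}_3&=\sub{a(7s^2e_6-6se_4)}-2as^2e_3^2\,,\qquad 4{\cal M}_3=\sub{b(5s^2m_6-6sm_4)}+2bs^2m_3^2\,.
\label{EM}
\end{align}
Finally, let $(\sa,\bar\sa,\sbb,\bar\sbb)=(a,\bar a,b,\bar b)\,e^{-qd}$, and let a prime denote $\partial/\partial(k^2)$. The gradient coefficient is
\begin{align}
\tau=-\frac d4\int_0^\infty d(k^2)\Big\{&(\epsilon-1)(k^2\sa)''\left[q\sa+2k^2(q\sa)'-\kappa^2\sbb/q\right]-2(1-1/\epsilon)\,k^2(k^2\bar\sa)''(k^2\bar\sa/q)'\nonumber\\
&-(\mu-1)\kappa^2(k^2\bar\sa/q)''\left[\bar\sa+2k^2\bar\sa'-\bar\sbb\right]\Big\}\,.
\label{tau}
\end{align}
\end{widetext}

\begin{table*}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
 & $t^4$ & $t^3$ & $t^2$ & $t$ & $1$\\
\hline
${\cal P}_x$ & $\frac5{32}s^2$ & $-\frac34s-\frac13s^2$ & $\frac12+\frac{23}{16}s-\frac5{32}s^2$ & $-\frac38+\frac{17}{16}s-\frac{47}{64}s^2$ & $0$\\
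${\cal Q}_x$ & $\frac1{32}s^2$ & $-\frac14s+\frac1{12}s^2$ & $\frac12-\frac3{16}s+\frac3{32}s^2$ & $-\frac38+\frac3{16}s+\frac5{64}s^2$ & $0$\\
${\cal P}_y$ & $\frac1{32}s^2$ & $-\frac14s+\frac1{12}s^2$ & $\frac12-\frac5{16}s+\frac3{32}s^2$ & $\frac18-\frac3{16}s+\frac5{64}s^2$ & $0$\\
${\cal Q}_y$ & $\frac5{32}s^2$ & $-\frac34s+\frac5{12}s^2$ & $\frac12-\frac{15}{16}s+\frac{15}{32}s^2$ & $\frac18-\frac9{16}s+\frac{25}{64}s^2$ & $0$\\
${\cal P}_z/s$ & $\frac3{16}s^2$ & $-\frac74s+\frac12s^2$ & $\frac{27}8-\frac{17}8s+\frac{15}{16}s^2$ & $\frac12-\frac{17}8s+\frac{27}{32}s^2$ & $\frac38-s+\frac34s^2$\\
${\cal Q}_z/s$ & $0$ & $0$ & $\frac18$ & $\frac14$ & $\frac18$\\
\hline
$2{\cal P}_X$ & $\frac12s^2$ & $-3s-\frac23s^2$ & $3+\frac72s-\frac12s^2$ & $\frac32s-\frac74s^2$ & $0$\\
$2{\cal Q}_X$ & $\frac12s^2$ & $-3s+\frac43s^2$ & $3-\frac72s+\frac32s^2$ & $-\frac32s+\frac54s^2$ & $0$\\
${\cal P}_Z/s$ & $\frac12s^2$ & $-5s+\frac43s^2$ & $10-\frac{11}2s+\frac52s^2$ & $-\frac{11}2s+\frac94s^2$ & $-\frac32s+2s^2$\\
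\hline
\end{tabular}
\caption{\label{tab:poly}Coefficients of the powers of $t$ in the polynomials of Eq.~(\ref{second}). The remaining one is ${\cal Q}_Z=0$.}
\end{table*}

\subsection{Cylinder}

We work at fixed $\xi>0$, so that $\eta=1/(qR)\le d/(\xi R)$ is small for all modes. The case $\xi=0$ follows as a limit, because Eq.~(\ref{bound}) is uniform in $\xi$.

Maxwell's equations read $\nabla\times{\bf E}=-\kappa\mu{\bf H}$ and $\nabla\times{\bf H}=\kappa\epsilon{\bf E}$. Define admittances on $S$ by ${\bf H}\times\hat{\bf z}=Y_{\rm out}{\bf E}_t$ for solutions that decay outside, and ${\bf H}\times\hat{\bf z}=-Y_{\rm in}{\bf E}_t$ for solutions that are regular inside. The subscript $t$ marks the tangential part. A tangential sheet of polarization ${\bf P}$ on $S$ produces the field
\be
{\bf E}_t=-4\pi\kappa\,(Y_{\rm out}+Y_{\rm in})^{-1}{\bf P}\,.
\label{sheet}
\ee
Subtracting the vacuum value gives the boundary values of the scattering Green tensor. This tensor is an outgoing solution in each argument, so its boundary values determine it.

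Take a cylinder of radius $R$ with axis along $y$. In this subsection $x$ is the arc length on $S$, $z$ is the radial distance from $S$, and $h=1+z/R$. The modes are $e^{ik_xx+ik_yy}$ with integer $k_xR$. We write ${\bf k}=k(\cos\varphi,\sin\varphi)$, $\chi=\cos^2\varphi$, $u=s\chi$ and $p^2=k_y^2+\kappa^2$.

Outside, $E_y$ and $H_y$ are proportional to the same Bessel function. Its decay rate $\Lambda(z)=-\partial_z\ln K_{k_xR}(pRh)$ obeys
\be
\Lambda^2-\partial_z\Lambda-\Lambda/(Rh)=p^2+k_x^2/h^2\,.
\ee
Iterating this equation generates the uniform Debye expansion~\cite{olver}. On the surface it gives, to second order here and below,
\be
\Lambda^2=q^2[1+(1-u)w]\,,\qquad w=\eta+u\eta^2\,.
\label{w}
\ee
The other field components are
\begin{align}
p^2E_x&=(k_x/h)k_yE_y+\kappa\Lambda H_y\,,\nonumber\\
p^2H_x&=(k_x/h)k_yH_y-\kappa\Lambda E_y\,,\nonumber\\
p^2E_z&=i\left[\kappa(k_x/h)H_y+k_y\Lambda E_y\right].
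\label{comp}
\end{align}
When these are solved for ${\bf H}\times\hat{\bf z}$, the factor $p^2$ cancels. In the basis $(\hat{\bf k},\hat{\bf z}\times\hat{\bf k})$,
\be
Y_{\rm out}=\frac q\Lambda\left[Y_0+\frac{\kappa w}q\,\hat{\bf y}\hat{\bf y}\right],\quad Y_0={\rm diag}\left(\frac\kappa q,\frac q\kappa\right).
\label{Y}
\ee
The interior admittance has the same form, with $q\to q_1$, $\eta\to-\gamma\eta$, $u\to\gamma^2u$, $Y_0\to{\rm diag}(\kappa\epsilon/q_1,q_1/\kappa\mu)$, and an extra factor $\epsilon$ in the last term.

Let ${\cal Z}=Y_0^{1/2}(Y_{\rm out}+Y_{\rm in})^{-1}Y_0^{1/2}$, $\nu=\kappa/q$ and $\omega=\nu\sin\varphi\cos\varphi$. Adding the two admittances and using Eq.~(\ref{ident}) in the lower diagonal entry, we obtain
\be
{\cal Z}^{-1}=\begin{pmatrix}\Pi_E/a&\omega W/a\\ \omega W/a&\Pi_M/b\end{pmatrix},
\ee
where
\begin{align}
\Pi_E&=1+\frac\eta2\left[e_1(1-2\chi)+se_3\chi\right]+\frac{\eta^2}8\big[e_2(4\chi-1)\nonumber\\
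&\qquad+2se_4\chi(1-6\chi)+7s^2e_6\chi^2\big]\,,\nonumber\\
\Pi_M&=1-\frac\eta2\left[m_1(1-2\chi)+sm_3\chi\right]+\frac{\eta^2}8\big[m_2(3-4\chi)\nonumber\\
&\qquad-6sm_4\chi(1-2\chi)-5s^2m_6\chi^2\big]\,,\nonumber\\
W&=\eta e_1+\frac{\eta^2}2(3se_4\chi-e_2)\,.
\end{align}
Its inverse is
\be
{\cal Z}=\frac1{\Pi_E\Pi_M-\eta^2\Omega\chi\bar\chi}\begin{pmatrix}a\Pi_M&-\omega bW\\-\omega bW&b\Pi_E\end{pmatrix}.
\label{Z}
\ee

Next we propagate to the particle, where $h=1+\eta t$. Both $E_y$ and $H_y$ are multiplied by $\rho=\exp(-\int_0^d\Lambda\,dz)$. Define $\vartheta$ by $h\Lambda(d)/\Lambda(0)=1+(1-u)\vartheta$, and let $\zeta=w+\vartheta\Lambda(0)^2/q^2$. Applying Eq.~(\ref{w}) at each radius gives
\begin{align}
\vartheta&=\eta t+\tfrac12\eta^2[ut^2+(3u-1)t]\,,\nonumber\\
\zeta&=\eta(1+t)+\tfrac12\eta^2[ut^2+(1+u)t+2u]\,,\nonumber\\
\rho^2e^{2t}&=1+\eta[ut^2-(1-u)t]+\eta^2\big[\tfrac12u^2t^4+(\tfrac43u^2-2u)t^3\nonumber\\
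&\quad+\tfrac12(1-u)(2-3u)t^2+\tfrac14(1-u)(1-5u)t\big]\,.
\label{prop}
\end{align}
By Eq.~(\ref{comp}), the surface field ${\bf E}_t=Y_0^{-1/2}\psi$ produces at the particle $E_\mu=\rho\sqrt{q/\kappa}\;v_\mu\cdot\psi$, up to a factor $i$ in $E_z$, with
\begin{align}
v_x&=h^{-1}\left((1+\bar s\vartheta)\cos\varphi,\;-\nu(1+\vartheta)\sin\varphi\right),\nonumber\\
v_y&=(\sin\varphi,\;\nu\cos\varphi)\,,\nonumber\\
v_z&=\frac k{h\Lambda(0)}\left(1+\zeta\bar\chi,\;\omega\zeta\right).
\label{v}
\end{align}
Each term of the expansion is smooth in $k_x$. By Poisson summation, the sum over $k_xR$ can thus be replaced by an integral to all orders in $d/R$. Equation~(\ref{sheet}) then yields the diagonal elements
\be
G_{\mu\mu}=-2\int_\kappa^\infty q^2dq\,\left\langle\rho^2\,v_\mu\cdot\sub{\cal Z}\,v_\mu\right\rangle,
\label{Gcyl}
\ee
where $\langle\cdot\rangle$ is the average over $\varphi$.

The orders $\eta$ and $\eta^2$ of this expression are polynomials in $\chi$. We average them with $\langle\chi\rangle=1/2$, $\langle\chi^2\rangle=3/8$ and $\langle\chi^3\rangle=5/16$, and use $\eta=d/(Rt)$. The order $\eta$ gives Eq.~(\ref{first}). At order $\eta^2$, the zeroth, first and second orders of $\sub{\cal Z}$ give respectively the $({\cal P},{\cal Q})$, $C$ and $D$ terms of Eq.~(\ref{second}) for $A=x,y,z$. In particular, ${\cal E}_1$ and ${\cal E}_2$ are the $\eta^2$ coefficients of $-2\sub{{\cal Z}_{11}}$ averaged with the weights $\chi$ and $\bar\chi$. The same averages of $2\sub{{\cal Z}_{22}}$ are ${\cal M}_1$ and ${\cal M}_2$, and ${\cal N}$ comes from ${\cal Z}_{12}$.

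\subsection{Sphere}

On a sphere the two polarizations decouple. Put $k^2=l(l+1)/R^2$. The exterior Riccati--Bessel function has a decay rate obeying $\Lambda^2-\partial_z\Lambda=\kappa^2+k^2/h^2$. With $\sigma=qz$, its expansion is
\begin{align}
\frac{\Lambda(z)}q&=1-\eta s\left(\sigma+\tfrac12\right)\\
&\quad+\eta^2s\left[\frac{3-s}2\sigma^2+\frac{3-2s}2\sigma+\frac{6-5s}8\right].\nonumber
\end{align}
The interior rate follows from $q\to q_1$, $\eta\to-\gamma\eta$ and $s\to\gamma^2s$. In each medium the admittance is ${\rm diag}(\kappa\epsilon/\Lambda,\Lambda/\kappa\mu)$. Hence
\begin{align}
a/{\cal Z}_{11}&=1+\tfrac12\eta se_3+\tfrac18\eta^2(7s^2e_6-6se_4)\,,\nonumber\\
b/{\cal Z}_{22}&=1-\tfrac12\eta sm_3+\tfrac18\eta^2(6sm_4-5s^2m_6)\,.
\end{align}
From the surface to the particle, the tangential field is multiplied by $\rho/h$ for transverse electric modes and by $\rho\Lambda(d)/[h\Lambda(0)]$ for transverse magnetic modes. The latter also have a normal component of relative size $\rho k/[h^2\Lambda(0)]$. Summing over the azimuthal index gives
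\begin{align}
G_{xx}&=-\int_\kappa^\infty q^2dq\,\frac{\rho^2}{h^2}\left\{\frac{\Lambda(d)^2}{\Lambda(0)^2}\sub{{\cal Z}_{11}}+\bar s\sub{{\cal Z}_{22}}\right\},\nonumber\\
G_{zz}&=-2\int_\kappa^\infty q^2dq\,\frac{\rho^2k^2}{h^4\Lambda(0)^2}\sub{{\cal Z}_{11}}\,,
\end{align}
if the sum over $l$ is replaced by an integral. The order $\eta^2$ yields $I_X^{(2)}$ and $I_Z^{(2)}$. This time the replacement has a correction at the order we need. By the Euler--Maclaurin formula,
\be
\sum_{l\ge1}\frac{2l+1}{R^2}F(k^2)=\int_0^\infty F\,d(k^2)-\frac{2F(0)}{3R^2}+O(R^{-4})\,.
\ee
The endpoint term vanishes for $G_{zz}$. For $G_{xx}$ it is Eq.~(\ref{extra}).

\subsection{Curvature gradient}

The coefficient $\tau$ is linear in $f$. It therefore follows from the first order formula for a displaced interface~\cite{johnson}, which at imaginary frequency reads
\begin{align}
\Delta G_{\mu\nu}=-\int\frac{d^2{\bf x}}{4\pi}f\big[&(\epsilon-1){\bf E}^\mu_t\cdot{\bf E}^\nu_t+(1-1/\epsilon)D^\mu_zD^\nu_z\nonumber\\
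-&(\mu-1){\bf H}^\mu_t\cdot{\bf H}^\nu_t-(1-1/\mu)B^\mu_zB^\nu_z\big].
\label{hadamard}
\end{align}
The fields are those induced on a flat interface by unit dipoles along $\mu$ and $\nu$. Their Fourier transforms, divided by $4\pi$, follow from Eq.~(\ref{sheet}) and reciprocity:
\begin{gather}
{\bf E}^z_t=i{\bf k}\,\sa,\quad{\bf H}^z\times\hat{\bf z}=-i\kappa{\bf k}\,\bar\sa/q,\quad D_z^z=k^2\bar\sa/q,\nonumber\\
{\bf E}_t^x=-\left[q\sa\,\hat{\bf k}\hat{\bf k}+(\kappa^2\sbb/q)(1-\hat{\bf k}\hat{\bf k})\right]\hat{\bf x}\,,\nonumber\\
{\bf H}^x\times\hat{\bf z}=\kappa\left[\bar\sa\,\hat{\bf k}\hat{\bf k}+\bar\sbb\,(1-\hat{\bf k}\hat{\bf k})\right]\hat{\bf x},\quad D_z^x=ik_x\bar\sa\,,
\label{flat}
\end{gather}
and $B_z^z=0$.

For $\Delta G_{zx}$, the bracket in Eq.~(\ref{hadamard}) equals $x$ times a radial function. It thus selects from a cubic $f$ the part $x|{\bf x}|^2\partial_x{\cal H}/8$. Each of the three nonzero terms in the bracket has the form $\nabla\Gamma\cdot{\bf V}$. Here $\Gamma$ has a transform $\Gamma(k^2)$, and ${\bf V}$ has the transform $[V_L\hat{\bf k}\hat{\bf k}+V_T(1-\hat{\bf k}\hat{\bf k})]\hat{\bf x}$. Parseval's theorem and one integration by parts give
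\begin{align}
&\int d^2{\bf x}\;x|{\bf x}|^2\,\nabla\Gamma\cdot{\bf V}\nonumber\\
&\quad=\int_0^\infty\frac{d(k^2)}{2\pi}(k^2\Gamma)''\left(V_T-V_L-2k^2V_L'\right).
\end{align}
Inserting $\Gamma=\sa$, $\bar\sa$ and $-\kappa\bar\sa/q$ for the three terms yields Eq.~(\ref{tau}).

\subsection{Limiting cases}
\label{sec:limits}

{\it No retardation.} At $\xi=0$ we have $s=\gamma=1$. With $r=(\epsilon-1)/(\epsilon+1)$, this gives $a=(1-r)/2$, $e_1=e_3=-r$ and $e_2=e_4=e_6=1$. The integrals are elementary:
\begin{widetext}
\begin{align}
d^3G_{xx}&\simeq\frac r8\left[1-\frac{(10-r)\delta_1+3(2-r)\delta_2}8+\frac{(21-5r+r^2)\delta_1^2+(9-9r+5r^2)\delta_2^2+2(5-5r+r^2)\delta_1\delta_2}{16}\right],\nonumber\\
d^3G_{zz}&\simeq\frac r4\left[1-\frac{(2-r)(\delta_1+\delta_2)}4+\frac{(3-r+3r^2)(\delta_1^2+\delta_2^2)+2(1-3r+r^2)\delta_1\delta_2}{16}\right],\qquad\tau=\frac{r(2-3r)}{64}\,.
\label{static}
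\end{align}
\end{widetext}
The linear terms agree with Ref.~\cite{BEJK16}. The quadratic terms can be tested on the exact multipole series for a sphere,
\be
G_{zz}=r\sum_{l\ge1}\frac{l(l+1)^2}{l+a}\frac{R^{2l+1}}{(R+d)^{2l+4}}\,.
\ee
The first factor in the sum equals $l^2+(2-a)l+\bar a^2-a\bar a^2/(l+a)$. Its polynomial part gives the term $r(1-r+r^2)\delta^2/8$ in $d^3G_{zz}$, where $\delta=d/R$, as in Eq.~(\ref{static}). The last part contributes $-ra\bar a^2\delta^3\ln(1/\delta)$. Hence the order of the bound~(\ref{bound}) is sharp.

{\it Dilute bodies.} For $\mu=1$ and a small, frequency independent $\epsilon-1$, the tensor $\int G\,d\kappa$ is the integral over the body of $(\epsilon-1)(13\delta_{\mu\nu}+7\hat\ell_\mu\hat\ell_\nu)/(16\pi\ell^7)$, where $\boldsymbol\ell$ is the vector to the particle. For a cylinder, this requires the $\xi$ integrals of $g_x^{(2)}+g_y^{(2)}+g_z^{(2)}$ and $g_x^{(2)}-g_y^{(2)}$ to be $23(\epsilon-1)/160$ and $(\epsilon-1)/80$. Equation~(\ref{second}) reproduces both values.

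{\it Perfect conductors.} Here $a=b=0$ for $G^E$, while $a=b=e_j=m_j=1$ for $G^M$. The integrals reduce to polynomials in $\xi$ multiplying $e^{-2\xi}$ and ${\rm Ei}(2\xi)$. We have compared the values at $\xi=0$ and the coefficients of ${\rm Ei}(2\xi)$ with all curvature terms in Tables I and II of Ref.~\cite{BEK15}. There $\beta^{(3)}=-2\tau$, since the $z$ axis is reversed. They agree, with one exception. For the magnetic coefficient $\beta^{(4)}_{M|1}=(g_X^{(2)}-g_x^{(2)}-g_y^{(2)})/2$ we find
\begin{align}
\beta^{(4)}_{M|1}&=-\frac{e^{-2\xi}}{1920}\big(165-438\xi+339\xi^2-466\xi^3-14\xi^4\nonumber\\
&\quad+28\xi^5\big)+\frac{\xi^2}4\left(1+2\xi^2-\frac{7\xi^4}{60}\right){\rm Ei}(2\xi)\,,
\label{corr}
\end{align}
which is one half of the entry in the arXiv version of that paper.

The static field of a perfectly diamagnetic sphere settles the question. With $\ell=R+d$, it is
\be
G^M_{xx}=-\frac12\sum_{l\ge1}\frac{l^2R^{2l+1}}{\ell^{2l+4}}=-\frac{R^3(\ell^2+R^2)}{2\ell^2(\ell^2-R^2)^3}\,.
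\ee
The $\delta^2$ coefficient of $d^3G^M_{xx}$ is $-9/16$. This equals $4\beta^{(4)}_{M|1}+2\beta^{(4)}_{M|3}$ with Eq.~(\ref{corr}), whereas the tabulated entry gives $-29/32$.

Table~\ref{tab:pec} lists the frequency integrals needed at $T=0$. Their cylinder traces are $-13/30$ and $311/840$ in the electric case, and $17/30$ and $-431/840$ in the magnetic case. All four agree with the independent calculation of Ref.~\cite{RL15}.

\begin{table}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|ccc|ccccc|}
\hline
 & $g_x^{(1)}$ & $g_y^{(1)}$ & $g_z^{(1)}$ & $g_x^{(2)}$ & $g_y^{(2)}$ & $g_z^{(2)}$ & $g_X^{(2)}$ & $g_Z^{(2)}$\\
\hline
$E$ & $-\frac15$ & $-\frac1{10}$ & $-\frac2{15}$ & $\frac{41}{280}$ & $\frac{23}{280}$ & $\frac{17}{120}$ & $\frac{19}{70}$ & $\frac4{15}$\\
$M$ & $\frac2{15}$ & $\frac7{30}$ & $\frac15$ & $-\frac{17}{120}$ & $-\frac9{40}$ & $-\frac{41}{280}$ & $-\frac{13}{30}$ & $-\frac{16}{35}$\\
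\hline
\end{tabular}
\caption{\label{tab:pec}Integrals $\int_0^\infty g\,d\xi$ for a perfect conductor. Both planar coefficients integrate to $1/4$ for $E$ and to $-1/4$ for $M$.}
\end{table}

\section{Orientation dependence}
\label{sec:orient}

Consider a particle with a symmetry axis $\hat{\bf n}$, at polar angles $(\theta,\phi)$. Let $\Delta\alpha^E$ and $\Delta\alpha^M$ be the differences between its axial and transverse polarizabilities. The angle dependent part of Eq.~(\ref{U}) is $-\hat{\bf n}\cdot{\cal K}\,\hat{\bf n}$, with
\be
{\cal K}=k_BT\sideset{}{'}\sum_{n=0}^\infty\left(\Delta\alpha^EG^E+\Delta\alpha^MG^M\right).
\ee
The stable axis is the eigenvector of ${\cal K}$ with the largest eigenvalue. To first order in curvature, ${\cal K}$ is diagonal in the principal frame, and the axis lies along $x$, $y$ or $z$. At second order this remains true if $\nabla{\cal H}=0$, the case studied in Ref.~\cite{BEK15}, but not in general.

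\subsection{Dielectric surface}

We take an electrically polarizable particle near a surface with $\epsilon>1$, and neglect retardation so that Eq.~(\ref{static}) applies. An elongated particle ($\Delta\alpha^E>0$) then stands nearly along the normal. Its axis acquires the tangential components ${\cal K}_{zi}/({\cal K}_{zz}-{\cal K}_{xx})$, or
\be
n_i\simeq\frac{d^2\partial_i{\cal H}}8\;\frac{\sum_n'\Delta\alpha^E\,r(2-3r)}{\sum_n'\Delta\alpha^E\,r}\,.
\ee
In the classical limit only the static term survives, and
\be
n_i\simeq\frac{5-\epsilon}{8(\epsilon+1)}\,d^2\partial_i{\cal H}\,.
\label{tilt}
\ee
The far end of the particle leans toward increasing mean curvature if $\epsilon<5$, and toward decreasing mean curvature if $\epsilon>5$. Silica and silicon, with static permittivities near 4 and 12, therefore give opposite tilts. For silica, a perfect conductor model predicts the wrong sign.

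A flattened particle ($\Delta\alpha^E<0$) keeps its axis close to the tangent plane. Its azimuth is selected by
\begin{align}
d^3(G_{xx}-G_{yy})&\simeq-\frac r{32}(\delta_1-\delta_2)\\
&\quad\times\left[2+r-(3+r-r^2)(\delta_1+\delta_2)\right].\nonumber
\end{align}
The axis follows the direction of larger curvature. The second order term weakens this alignment on convex surfaces and strengthens it on concave ones.

An isotropic particle probes only the trace of $G$. On a minimal surface, where $R_2=-R_1$, the linear term cancels and
\be
{\rm Tr}\,G\simeq\frac r{2d^3}\left[1+\frac{3+r^2}4\,\frac{d^2}{|R_1R_2|}\right].
\ee
For every dielectric, a particle held at fixed $d$ is thus attracted most strongly where the Gaussian curvature is most negative.

\subsection{Gold particle}

Following Ref.~\cite{BEK15}, we treat a gold spheroid and a gold surface as perfect conductors, at $T=0$ and with $\nabla{\cal H}=0$. For volume $V$ and axial depolarizing factor $n_3$, the anisotropies are $\Delta\alpha^E=(1+n_3)N$ and $\Delta\alpha^M=n_3N$, where
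\be
N=\frac{V(1-3n_3)}{4\pi n_3(1-n_3^2)}\,.
\ee
Table~\ref{tab:pec} then gives the angle dependent potential
\begin{widetext}
\begin{align}
U_{\rm ang}\simeq-\frac{\hbar cN}{240\pi d^4}\bigg\{&\left[(1+2n_3)(\delta_1+\delta_2)+\frac{23+54n_3}{14}(\delta_1^2+\delta_2^2)-\frac{25+66n_3}7\delta_1\delta_2\right]\cos2\theta\nonumber\\
&+(\delta_2-\delta_1)\left[6(1+2n_3)-\frac{27+62n_3}7(\delta_1+\delta_2)\right]\cos2\phi\,\sin^2\theta\bigg\}\,.
\end{align}
\end{widetext}
Reference~\cite{BEK15} has $23+82n_3$ and $25+38n_3$ in the first line. The difference is exactly the effect of Eq.~(\ref{corr}). It matters because a flat surface exerts no torque in this case, so that the second order term is the first correction to the torque. Near a sphere, the $\delta^2$ term in the first bracket is $-(2+12n_3)\delta^2/7$ instead of $(44n_3-2)\delta^2/7$. The two have opposite signs whenever $n_3>1/22$.

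\section{Conclusions \& Outlook}
\label{sec:concl}

We have obtained the Casimir--Polder potential of an anisotropic dipolar particle to second order in the curvature of a general magneto-dielectric surface. This extends the perfect conductor result of Ref.~\cite{BEK15} to real materials, and the real material result of Ref.~\cite{BE25} by one order. The expansion holds at all temperatures, with a remainder bound of optimal order. The new terms show that the material can reverse the tilt caused by a curvature gradient.

The constant in Eq.~(\ref{bound}) is not explicit. For closed bodies it is controlled only when $\epsilon$ and $\mu$ are bounded, which leaves out the zero frequency limit of a closed metallic body. We have also assumed a point dipole and a local material response. For a particle of finite size, higher multipoles can compete with the terms computed here. They involve derivatives of the same Green tensor, and including them is a natural next step.

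\appendix

\section{Bound on the remainder}

We set $d=1$, $\lambda=1/L$ and $\varrho=1+|{\bf x}|+|z|$. Norms of fields are $L^2$ norms. The constants $C$ and $c>0$ do not depend on $\kappa$ or $\lambda$.

{\it Flattening the surface.} Let $\Theta$ be a smooth function of the distance from the particle, equal to $0$ below distance $1/4$ and to $1$ above $1/2$. For small $\lambda$, the map $z\to z+\Theta f({\bf x})$ is invertible, takes the graph to a plane, and is the identity near the particle. A map with Jacobian matrix $J$ preserves Maxwell's equations if $\epsilon$ and $\mu$ are multiplied by $JJ^T/\det J$~\cite{WP96}.

Let $M_0={\rm diag}(\epsilon,\mu)$, as a function of $z$, describe the flat interface. The true medium becomes $M_0^{1/2}(1+{\cal V})M_0^{1/2}$, where ${\cal V}$ is symmetric, bounded and zero near the particle, and $1+{\cal V}\ge c$. For a global graph, $1+{\cal V}=JJ^T/\det J$ does not depend on the material. Otherwise ${\cal V}$ has an additional part supported in $\varrho>c/\lambda$, bounded in terms of the contrast.

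Taylor's theorem gives ${\cal V}=\lambda{\cal V}_1+\lambda^2{\cal V}_2+O(\lambda^3\varrho^3)$ with $|{\cal V}_j|\le C\varrho^j$. Here $\lambda{\cal V}_1$ is linear in $\partial^2f(0)$, while $\lambda^2{\cal V}_2$ is the sum of a term quadratic in $\partial^2f(0)$ and a term linear in $\partial^3f(0)$. Treating $\lambda\varrho\le1$ and $\lambda\varrho\ge1$ separately, we find for $1/4\le\upsilon<1/2$
\begin{gather}
|{\cal V}|\le C\min\{\lambda\varrho,(\lambda\varrho)^{2\upsilon}\},\quad|{\cal V}-\lambda{\cal V}_1|\le C(\lambda\varrho)^{1+2\upsilon},\nonumber\\
|{\cal V}-\lambda{\cal V}_1-\lambda^2{\cal V}_2|\le C(\lambda\varrho)^{2+2\upsilon}.
\label{taylor}
\end{gather}

{\it An exact identity.} Let ${\cal C}({\bf E},{\bf H})=(-\nabla\times{\bf H},\nabla\times{\bf E})$ and
\be
{\cal G}=\left(\kappa^{-1}M_0^{-1/2}{\cal C}M_0^{-1/2}+1+{\cal V}\right)^{-1},
\ee
and let ${\cal G}_0$ be the same operator with ${\cal V}=0$. Since ${\cal C}$ is skew-adjoint, $\|{\cal G}_0\|\le1$ and $\|{\cal G}\|\le C$ for every $\kappa$. Both operators are symmetric under the pairing $(F,F')=\int({\bf E}\cdot{\bf E}'-{\bf H}\cdot{\bf H}')$.

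Let $F_0$ be $M_0^{1/2}$ times the field of a unit dipole ${\bf p}$ above the flat interface. It is needed only at distances above $1/4$ from the dipole, and we set it to zero closer in. With $F_1=-{\cal G}_0{\cal V}F_0$, reciprocity and the resolvent identity give
\begin{align}
4\pi\,{\bf p}\cdot(G-G_{\rm flat})\,{\bf p}&=(F_0,{\cal V}F_0)-({\cal V}F_0,{\cal G}_0{\cal V}F_0)\nonumber\\
&+(F_1,{\cal V}F_1)-({\cal V}F_1,{\cal G}{\cal V}F_1)\,.
\label{born}
\end{align}
We show below that
\begin{align}
\|\varrho^\upsilon{\cal G}_0F\|&\le C\|\varrho^\upsilon F\|\,,\label{A1}\\
\|\varrho^{1+\upsilon}F_0\|^2&\le Ce^{-\xi/4}/(1-2\upsilon)\,.\label{A2}
\end{align}

Subtract from Eq.~(\ref{born}) the expansion
\be
\lambda(F_0,{\cal V}_1F_0)+\lambda^2\left[(F_0,{\cal V}_2F_0)-({\cal V}_1F_0,{\cal G}_0{\cal V}_1F_0)\right].
\label{terms}
\ee
Each remaining piece is at most $C\lambda^{2+2\upsilon}\|\varrho^{1+\upsilon}F_0\|^2$. For the first term of Eq.~(\ref{born}) this is immediate from Eq.~(\ref{taylor}). The second term leaves $(({\cal V}-\lambda{\cal V}_1)F_0,{\cal G}_0({\cal V}+\lambda{\cal V}_1)F_0)$, which we estimate with the weights $\varrho^{-\upsilon}$ and $\varrho^\upsilon$ on the two factors and Eq.~(\ref{A1}). The last two terms are at most $C\lambda^{2\upsilon}\|\varrho^\upsilon F_1\|^2$, and Eq.~(\ref{A1}) applies again.

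The choice $1-2\upsilon=1/\ln(1/\lambda)$ in Eq.~(\ref{A2}) now yields Eq.~(\ref{bound}). The terms~(\ref{terms}) have the dependence on $f$ used in Sec.~\ref{sec:exp}. They are covariant under rotations and reflections of the plane because $\Theta$ is invariant.

{\it Proof of Eq.~(\ref{A1}).} After a Fourier transform in ${\bf x}$, ${\cal G}_0$ becomes an operator $\hat{\cal G}({\bf k})$ of norm at most one on functions of $z$. Consider the maps ${\bf x}\to(1+\varepsilon B){\bf x}$, with a constant matrix $B$, and ${\bf x}\to{\bf x}+\varepsilon\Psi(z)\hat{\bf k}$. Both preserve the interface. The first changes ${\bf k}$ by $\varepsilon B^T{\bf k}$, and the second conjugates $\hat{\cal G}$ by $e^{i\varepsilon k\Psi}$. Each is equivalent to a transformation of the fields by $J$ together with a perturbation ${\cal V}$. Both $J-1$ and ${\cal V}$ are of order $\varepsilon|B|$ in the first case and $\varepsilon\sup|\partial_z\Psi|$ in the second. Differentiating at $\varepsilon=0$ gives
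\be
\|\partial_{\bf k}\hat{\cal G}\|\le\frac Ck\,,\qquad\|[\Psi,\hat{\cal G}]\|\le\frac Ck\sup|\partial_z\Psi|\,,
\label{comm}
\ee
with $C$ independent of $\kappa$, $\epsilon$ and $\mu$.

For $\Psi=(z^2+k^{-2})^{\upsilon/2}$, the second bound implies
\be
\||z|^\upsilon\hat{\cal G}\hat F\|\le\||z|^\upsilon\hat F\|+Ck^{-\upsilon}\|\hat F\|\,.
\ee
For the weight in ${\bf x}$, Parseval's theorem shows that $\||{\bf x}|^\upsilon F\|^2$ is a constant multiple of
\be
\int d^2{\bf k}\,d^2{\bf k}'\,\frac{\|\hat F({\bf k})-\hat F({\bf k}')\|^2}{|{\bf k}-{\bf k}'|^{2+2\upsilon}}\,.
\ee
The first bound in Eq.~(\ref{comm}) gives $\|\hat{\cal G}({\bf k})-\hat{\cal G}({\bf k}')\|\le C\min\{1,|{\bf k}-{\bf k}'|/k\}$. Therefore
\be
\||{\bf x}|^\upsilon{\cal G}_0F\|^2\le C\||{\bf x}|^\upsilon F\|^2+C\int d^2{\bf k}\,k^{-2\upsilon}\|\hat F\|^2.
\ee
By the fractional Hardy inequality in two dimensions~\cite{herbst}, valid for $0<\upsilon<1$, the last integral is at most $C\||{\bf x}|^\upsilon F\|^2$. It also controls the extra term in the estimate for $|z|^\upsilon$, and Eq.~(\ref{A1}) follows.

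{\it Proof of Eq.~(\ref{A2}).} It suffices to show that, for $\ell\ge1$,
\be
\int_{\varrho>\ell}|F_0|^2\le C\ell^{-3}e^{-\xi/4}\,.
\label{tail}
\ee
For the direct dipole field this is clear from its explicit form.

Let $\Phi({\bf k},z)$ be the transform of the reflected and transmitted parts of $F_0$. They vary as $e^{-qz}$ and $e^{q_1z}$, with amplitudes fixed by Eq.~(\ref{flat}). The inequalities $\epsilon\gamma a^2\le1$, $\mu\gamma\bar b^2\le1$ and $\epsilon\mu\kappa^2\le q_1^2$ give $\int dz|\Phi|^2\le Cqe^{-2q}$, however large $\epsilon$ and $\mu$ are. Since $q_1\ge q\min\{1,m_*\}$, the amplitudes remain analytic, and their moduli obey the same bounds up to constants, when ${\bf k}$ is shifted by a complex vector of length $cq$. The apparent pole of $\hat{\bf k}\hat{\bf k}$ cancels because $a=b$ at $k=0$. Cauchy's inequality then gives
\be
\int dz\,|\partial_{\bf k}^j\Phi|^2\le Cq^{1-2j}e^{-q}\,,\qquad j=0,1,2\,.
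\ee

Split $\Phi$ with a smooth cutoff at $q\sim1/\ell$. The part with small $q$ has squared norm at most $C\ell^{-3}e^{-\xi/4}$. By the case $j=2$, the other part contributes at most $C\ell^{-4}\int_{q>1/\ell}d^2{\bf k}\,q^{-3}e^{-q}$ to the region $|{\bf x}|>\ell$. The region $|z|>\ell$ contributes at most $C\int d^2{\bf k}\,qe^{-q-cq\ell}$. Since $q\ge\xi$, both are bounded by the right-hand side of Eq.~(\ref{tail}). This completes the proof.

\end{document}
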